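\documentclass{article}
\usepackage[totalwidth=400pt,totalheight=620pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\sloppy
\title{The local dimension of the punctual Hilbert scheme of three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
Consider a subscheme of $\A^3$ of length $n$, supported at the origin and containing a fat point of length $N$. We prove that it moves in a family of punctual subschemes of dimension at least $n(n+N')/(n-N')$, where $N'=N-O(n^{20/21})$. Nothing is assumed on its Hilbert function, its resolution or its generality. The bound is asymptotically attained by Iarrobino's compressed algebras.
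\\
It is an open problem whether the Hilbert scheme of $\A^3$ has a component of dimension less than $3n$, and whether the punctual Hilbert scheme has one of dimension less than $2(n-1)$. For large $n$, our bound shows that a subscheme as above is not the general member of such a component if $N\geq(\frac12+\varepsilon)n$, respectively $N\geq(\frac13+\varepsilon)n$. In the first range every subscheme lies on a non-smoothable component, and for this statement the constant $\frac12$ is optimal.

\section*{Introduction}

Let $k$ be an algebraically closed field, $R=k[x,y,z]$ and $\m=(x,y,z)$. We write $\HH^n$ for the Hilbert scheme of $n$ points of $\A^3$, and $\HH^n_0\subset\HH^n$ for the locus of subschemes supported at the origin.

For the plane, the irreducible components of the analogous schemes are known. Both schemes are irreducible, by Fogarty \cite{Fo} and Brian\c con \cite{Br}. Evain \cite{Ev} showed that the components of the fixed locus of a one-dimensional torus are indexed by weighted Hilbert functions. His proof uses explicit cells, whose dimensions are read off from staircases.

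In dimension three, $\HH^n$ contains the smoothable component, of dimension $3n$, and $\HH^n_0$ contains the curvilinear component, of dimension $2(n-1)$. Iarrobino \cite{Ia72,Ia84} found larger components, and the largest have dimension of order $n^{4/3}$ \cite{BI}. Much less is known about how small a component can be. In $\A^4$ there are components smaller than the smoothable one \cite{IE}, and punctual components smaller than the curvilinear one \cite{SS}; the latter answer a question of Iarrobino \cite{Ia87}. In $\A^3$ both questions are open \cite[\S2.1]{Je23}:
\begin{quote}
Does $\HH^n$ have a component of dimension less than $3n$? Does $\HH^n_0$ have a component of dimension less than $2(n-1)$?
\end{quote}
By a theorem of Gaffney \cite{Ga}, a small punctual component cannot consist of smoothable schemes. Outside the smoothable component, lower bounds have been obtained for particular Hilbert functions, notably those of compressed algebras \cite{Ia84} and of $2$-step ideals \cite{GGGL}.

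We give a lower bound at an arbitrary point of $\HH^n_0$. It depends only on the length of the subscheme and on the size of a fat point inside it.

\begin{thm}\label{main}
There is an absolute constant $C>0$ with the following property. Let $I\subset\m^s$ be an $\m$-primary ideal of colength $n$. Put $N=\binom{s+2}{3}$ and $N'=N-Cn^{20/21}$. If $N'\geq0$, then
\[
\dim_{[I]}\HH^n_0\ \geq\ n\,\frac{n+N'}{n-N'}.
\]
\end{thm}

\noindent
The leading term is attained for the infinitely many ratios $n/N=1+1/\sqrt t$, $t=1,2,\dots$, by the compressed level algebras of type $t$ (Proposition \ref{sharp}). These algebras were introduced to produce large families. It turns out that, among all algebras of the same length and order, they are asymptotically the ones with the \emph{fewest} deformations.

The function $(n+N)/(n-N)$ increases with $N$. It equals $3$ at $N=n/2$ and $2$ at $N=n/3$. Hence:

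\begin{coro}\label{small}
Let $\varepsilon>0$, let $n$ be large in terms of $\varepsilon$, and let $I$ and $N$ be as in Theorem \ref{main}.
\begin{itemize}
\item[a)] If $N\geq(\frac12+\varepsilon)n$, then $\dim_{[I]}\HH^n_0>3n$. Thus $I$ lies on a non-smoothable component of $\HH^n$, and it is not the general member of a component of dimension less than $3n$.
\item[b)] If $N\geq(\frac13+\varepsilon)n$, then $\dim_{[I]}\HH^n_0>2n$. Thus $I$ is not the general member of a component of $\HH^n_0$ smaller than the curvilinear one.
\end{itemize}
\end{coro}

\noindent
The constant $\frac12$ cannot be lowered. Indeed, compressed Gorenstein algebras have $N/n\to\frac12$, and Gorenstein quotients of $R$ are smooth points of the smoothable component (see \cite{Kl} and \cite[\S2.1]{Je23}).

We do not settle the two questions in full. They remain open for ideals of smaller order and for small $n$.
\\[2mm]
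\textbf{On the proof.}
We give $x,y,z$ the weights $1,1,\theta$ and consider the deformations of $I$ which raise weights by at least $r\geq0$. In three variables, the Jacobi identity bounds the number of equations of this family. Its dimension is therefore at least an explicit quadratic expression in the weighted Hilbert function (Proposition \ref{count}). For $\theta=1$ and $r=0$, this is the estimate ``tangents minus obstructions'' on a Bia\l ynicki-Birula cell, as in \cite{Je19,GGGL}.

A single such estimate may be worthless: for $I=\m^s$ and $\theta=1$ it gives $0$ for every $r$. We therefore average over $r$. The average is, up to small errors, $n$ plus the Dirichlet energy of a smoothed Hilbert function, minus a term that measures the sudden drops of the Hilbert function. This last term can cancel all the rest, and removing it is the heart of the matter.

We remove it by moving $\theta$. The staircase of $I$ changes with $\theta$ in a way we cannot control. However, a certain sum of distances attached to the staircase is a convex function of $\theta$, and a sudden drop forces this function to bend. The total bending is bounded, so some $\theta$ close to $1$ has no large drop (Proposition \ref{tilt}). The convexity is of the same nature as that of the state polytope \cite{BM}. The theorem then follows from a one-variable inequality, whose extremals are the Hilbert functions of compressed algebras.
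\\[2mm]
\textbf{By-products of the proof.}
The same argument bounds the local dimension in terms of the limit shape of the Hilbert function, whatever that shape is (Theorem \ref{profile}). As an application, for large $s$ the conclusions of Corollary \ref{small}\,a) hold whenever $\m^{\ell}\subset I\subset\m^s$ with $\ell\leq 5s/3$, and those of b) whenever $\ell\leq9s/4$ (Corollary \ref{loewy}). Since monomial ideals are smoothable, every monomial ideal in either of the ranges for a) lies on at least two components of $\HH^n$.

\section{Weights, staircases and strings}

In this section we attach a staircase to each weight, and we record the extremal property which allows different weights to be compared.

We fix an $\m$-primary ideal $I$ of colength $n$, and put
\[
A=R/I,\qquad S=(6n)^{1/3}.
\]
Until Section \ref{sec:sharp}, all implied constants are absolute.

Let $s_0$ be the largest integer with $I\subset\m^{s_0}$. Since $\binom{s_0+2}{3}\leq n$, we have $s_0\leq S$. After a linear change of coordinates, we may and do assume that $z^{s_0}$ occurs with nonzero coefficient in some element of $I$.

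\subsection{The staircase attached to a weight}

For a real number $\theta\in[\frac12,1]$, put $\wt_\theta(x^ay^bz^c)=a+b+\theta c$. For $t\in\RR$, let $F^t_\theta A$ be the span in $A$ of the monomials of weight at least $t$.

We order the monomials by increasing weight. Ties are broken by putting first the larger exponent of $z$, and then the larger exponent of $y$. This order is compatible with multiplication. The initial monomial of a nonzero polynomial is its \emph{first} monomial. Let $B_\theta$ be the set of monomials which are not initial monomials of elements of $I$. It is a staircase, that is, a set of monomials closed under division.

A monomial outside $B_\theta$ is congruent modulo $I$ to a combination of later monomials, and all but finitely many monomials lie in $I$. Moreover no nonzero combination of elements of $B_\theta$ lies in $I$. Hence, for every $t$,
\begin{equation}\label{adapted}
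\{b\in B_\theta:\ \wt_\theta b\geq t\}\quad\text{is a basis of }F^t_\theta A .
\end{equation}

Call a staircase \emph{admissible} if it is a basis of $A$ and does not contain $z^{s_0}$. Each $B_\theta$ is admissible, because $z^{s_0}$ is the first monomial of $\m^{s_0}$.

\begin{lm}\label{extremal}
If $B$ is admissible and $\psi:\RR\to\RR$ is nondecreasing, then
\[
\sum_{b\in B}\psi(\wt_\theta b)\leq\sum_{b\in B_\theta}\psi(\wt_\theta b).
\]
More precisely, for each $i$ the $i$-th largest $\theta$-weight in $B$ is at most the $i$-th largest $\theta$-weight in $B_\theta$.
\end{lm}

\begin{proof}
The elements of $B$ of weight at least $t$ are linearly independent in $F^t_\theta A$. By \eqref{adapted}, there are at most as many of them as in $B_\theta$. Both staircases have $n$ elements.
\end{proof}

\subsection{Strings}

Let $B$ be admissible. For $c\in\NN$, the monomials $x^ay^b$ with $x^ay^bz^c\in B$ form a plane staircase. Let $h_c(i)$ be its number of elements of degree $i$, and let $\lambda_c$ be the least degree of a monomial in $x,y$ outside it. As for any homogeneous ideal in two variables,
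\[
h_c(i)=i+1\quad(0\leq i<\lambda_c),\qquad h_c(i)\leq h_c(i-1)\quad(i\geq\lambda_c).
\]
The sequence $(\lambda_c)$ is nonincreasing and vanishes for $c\geq s_0$. Counting monomials gives
\begin{equation}\label{lambda}
\sum_c\lambda_c^2\leq2n,\qquad\text{hence}\qquad(c+1)\lambda_c^2\leq2n .
\end{equation}
All pairs $(a,c)\in\NN^2$ with $a<\lambda_c$ therefore belong to the set
\[
U=\{(a,c)\in\NN^2:\ c+1\leq S,\ \ (c+1)(a+1)^2\leq2n\}.
\]
This set does not depend on $B$, and $|U|\leq2\sqrt{2nS}\leq2S^2$.

Let $u=(a,c)\in U$. If $a<\lambda_c$, we call $u$ a \emph{string} of $B$, and we let $p^B_u$ be the least $i\geq\lambda_c$ with $h_c(i)\leq a$. Otherwise we put $p^B_u=a$. The shape of $h_c$ shows that
\[
h_c(i)=\#\{a:\ (a,c)\in U,\ a\leq i<p^B_{(a,c)}\}.
\]
Define the \emph{origin} and the \emph{end} of $u$ by
\[
o_u(\theta)=a+\theta c,\qquad e^B_u(\theta)=p^B_u+\theta c .
\]
The $\theta$-weights of $B$, counted with multiplicity, are the numbers $o_u,o_u+1,\dots,e^B_u-1$, where $u$ runs through the strings. So, for any function $\Psi$,
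\begin{equation}\label{telescope}
\sum_{b\in B}\bigl(\Psi(\wt_\theta b+1)-\Psi(\wt_\theta b)\bigr)
=\sum_{u\in U}\bigl(\Psi(e^B_u(\theta))-\Psi(o_u(\theta))\bigr).
\end{equation}

\begin{lm}\label{convex}
If $B$ is admissible and $\Psi:\RR\to\RR$ is convex, then
\[
\sum_{u\in U}\Psi(e^B_u(\theta))\leq\sum_{u\in U}\Psi(e^{B_\theta}_u(\theta)).
\]
\end{lm}

\begin{proof}
The function $t\mapsto\Psi(t+1)-\Psi(t)$ is nondecreasing, and the origins do not depend on $B$. Apply Lemma \ref{extremal} and \eqref{telescope}.
\end{proof}

\section{Counting the equations of a cell}

Here $\theta$ is fixed and is often dropped from the notation. We construct a family of punctual ideals through $I$ for each real $r\geq0$, and we bound its dimension from below.

Writing $\delta_t$ for the Dirac mass at $t$, consider the signed measure
\begin{equation}\label{sigma}
\sigma=\sum_{b\in B_\theta}(\delta_{\wt b}-\delta_{\wt b+1})
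=\sum_{u\text{ string of }B_\theta}(\delta_{o_u}-\delta_{e_u}).
\end{equation}
Let $\rho$ be the image of $\sigma\otimes\sigma$ under $(t,t')\mapsto t'-t$. It is a signed measure with finite support, symmetric about $0$.

\begin{prop}\label{count}
For every real $r\geq0$,
\[
\dim_{[I]}\HH^n_0\ \geq\ \dim F^rA+\rho\bigl([r+1,\,r+1+\theta)\bigr).
\]
\end{prop}

\begin{proof}
Put $(w_1,w_2,w_3)=(1,1,\theta)$ and $w=2+\theta$. Let $E^t\subset\End_k(A)$ be the space of maps sending $F^aA$ into $F^{a+t}A$ for all $a$. By \eqref{adapted}, its dimension is
\[
\epsilon(t)=\#\{(b,b')\in B_\theta^2:\ \wt b'-\wt b\geq t\}.
\]
Let $X_1^0,X_2^0,X_3^0$ be the multiplications by $x,y,z$ on $A$, so that $X^0_i\in E^{w_i}$. Consider the affine space
\[
P=\{(X_1,X_2,X_3,v):\ X_i\in X_i^0+E^{r+w_i},\ \ v\in1+F^rA\},
\]
with base point $p=(X^0_1,X^0_2,X^0_3,1)$. On $P$ we have $X_i\in E^{w_i}$, so the $X_i$ are nilpotent. Since the $X_i^0$ commute and $r\geq0$, the triple
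\[
\kappa(X)=\bigl([X_2,X_3],[X_3,X_1],[X_1,X_2]\bigr)
\]
lies in $\bigoplus_iE^{r+w-w_i}$. By the Jacobi identity, it lies in the kernel of
\[
J_X:\ \bigoplus_iE^{r+w-w_i}\longrightarrow E^{r+w},\qquad(Y_i)\longmapsto\sum_i[X_i,Y_i].
\]

We claim that $J_{X^0}$ is surjective. Let $G$ be the associated graded module of $A$ for the filtration $F$. It is enough to show that the induced map
\[
\bigoplus_i\End_k(G)_{t-w_i}\to\End_k(G)_t
\]
is onto for every $t\geq w$. Under the trace pairing, the orthogonal of its image consists of the endomorphisms of degree $-t$ which commute with $x,y,z$. These vanish, because $G$ is generated over $R$ in degree $0$ and is zero in negative degrees. This proves the claim.

Let $P'\subset P$ be the open neighbourhood of $p$ on which $J_X$ is surjective and $v$ is a cyclic vector. On $P'$ the kernels of the $J_X$ form a vector bundle, of rank $\sum_i\epsilon(r+w-w_i)-\epsilon(r+w)$, and $\kappa$ is a section of it. Its zero locus $Z$ therefore satisfies
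\[
\dim_pZ\geq\dim F^rA+\sum_i\epsilon(r+w_i)-\sum_i\epsilon(r+w-w_i)+\epsilon(r+w).
\]

The map $(X,v)\mapsto\{f\in R:f(X)v=0\}$ is a morphism $Z\to\HH^n$. Its image lies in $\HH^n_0$, and it sends $p$ to $[I]$. Let $(X,v)$ be in the fibre over $[I]$. Then $\gamma(f)=f(X)v$ defines a linear automorphism of $A$, with $X_i=\gamma X_i^0\gamma^{-1}$ and $v=\gamma(1)$. For a monomial $b$, replacing the factors of $b(X)v$ one at a time shows that $b(X)v-b\in F^{\wt b+r}A$. Thus $\gamma\in1+E^r$, and the fibre has dimension at most $\epsilon(r)$.

Put $\beta(t)=\epsilon(t)-\epsilon(t+\theta)$. We have obtained
\[
\dim_{[I]}\HH^n_0\geq\dim_pZ-\epsilon(r)\geq\dim F^rA+2\beta(r+1)-\beta(r)-\beta(r+2).
\]
Now $\beta(t)$ counts the pairs $(b,b')$ with $\wt b'-\wt b\in[t,t+\theta)$. By the first expression in \eqref{sigma}, the last three terms add up to $\rho([r+1,r+1+\theta))$.
\end{proof}

\begin{rem}\label{classical}
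Let $h(i)=\dim\m^iA/\m^{i+1}A$ and $d_i=h(i)-h(i-1)$. For $\theta=1$ and $r=0$ the bound reads
\[
n+3\epsilon(1)-3\epsilon(2)+\epsilon(3)-\epsilon(0)=n+\sum_id_id_{i+1}.
\]
For $h=(1,3,6,10,15,21,17,5)$ this is $232$. Adding the translations, we recover the dimension $235$ of Iarrobino's family of length $78$.
\end{rem}

\section{Choosing the weight}

We now find a weight near $1$ for which few strings end close to each other. From here on, $n$ is larger than a suitable absolute constant.

\begin{prop}\label{tilt}
There is $\theta\in[1-S^{-1/7},1]$ such that the number of pairs $(u,v)$ of strings of $B_\theta$ with $|e_u^{B_\theta}(\theta)-e_v^{B_\theta}(\theta)|\leq2$ is $O(S^{26/7})$.
\end{prop}

\begin{proof}
For an admissible staircase $B$ and $\theta\in[\frac12,1]$, put
\[
W_B(\theta)=\sum_{u,v\in U}\bigl|e^B_u(\theta)-e^B_v(\theta)\bigr|,\qquad W(\theta)=W_{B_\theta}(\theta).
\]
A sum of functions $t\mapsto|t-t_v|$ is convex. Applying Lemma \ref{convex} once in $u$ and once in $v$, we get
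\[
W_B(\theta)\leq\sum_{u,v\in U}\bigl|e^{B_\theta}_u(\theta)-e^B_v(\theta)\bigr|\leq W(\theta).
\]
Hence $W=\max_BW_B$. Each $W_B$ is Lipschitz with constant $S|U|^2\leq4S^5$, and therefore so is $W$.

Put $\eta=S^{-5/7}$, $M=\lfloor S^{4/7}\rfloor$ and $\theta_j=1-j\eta$ for $0\leq j\leq M+1$. These numbers lie in $[\frac12,1]$ since $n$ is large. The second differences of $W$ telescope:
\[
\sum_{j=1}^M\bigl(W(\theta_{j-1})-2W(\theta_j)+W(\theta_{j+1})\bigr)\leq8\eta S^5 .
\]
Choose $j\in\{1,\dots,M\}$ for which the summand is at most $8\eta S^5/M$, and put $\theta=\theta_j$ and $B=B_\theta$. The function $W_B$ is at most $W$, with equality at $\theta$. So
\begin{equation}\label{bend}
W_B(\theta+\eta)-2W_B(\theta)+W_B(\theta-\eta)\leq8\eta S^5/M .
\end{equation}

For $u=(a,c)$ and $v=(a',c')$, let $\alpha=e^B_u(\theta)-e^B_v(\theta)$. The pair $(u,v)$ contributes
\[
|\alpha+\eta(c-c')|-2|\alpha|+|\alpha-\eta(c-c')|=2\max\bigl(\eta|c-c'|-|\alpha|,\,0\bigr)
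\]
to the left side of \eqref{bend}. This is always nonnegative. It is at least $4$ if $|\alpha|\leq2$ and $|c-c'|\geq4/\eta$. The number of such pairs is thus at most $2\eta S^5/M=O(S^{26/7})$.

On the other hand, by \eqref{lambda}, the number of all pairs of strings with $|c-c'|<4/\eta$ is
\[
\sum_{|c-c'|<4/\eta}\lambda_c\lambda_{c'}\leq\frac9\eta\sum_c\lambda_c^2\leq\frac{3S^3}{\eta}=3S^{26/7}.\qedhere
\]
\end{proof}

\section{The energy inequality and conclusion of the proof}

We average Proposition \ref{count} over $r$, for the weight $\theta$ given by Proposition \ref{tilt}.

\subsection{Averaging}

Put $K=S^{6/7}$ and $\Delta=S^{20/7}$, so that $\Delta$ is a constant multiple of $n^{20/21}$. Define the weighted Hilbert function and its moving average by
\[
H(t)=\#\{b\in B_\theta:\ t-1<\wt_\theta b\leq t\},\qquad g(t)=\frac1K\int_{t-K}^tH .
\]
The function $g$ is nonnegative, continuous and piecewise linear. It has compact support in $[0,\infty)$, and $\int g=n$. Since $H(t)=\sigma((-\infty,t])$, we have almost everywhere
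\begin{equation}\label{derivative}
Kg'(t)=H(t)-H(t-K)=\sigma\bigl((t-K,t]\bigr).
\end{equation}

\begin{prop}\label{energy}
We have $\displaystyle\dim_{[I]}\HH^n_0\ \geq\ n+\theta\int g'^2-O(\Delta)$.
\end{prop}

\begin{proof}
Write $D=\dim_{[I]}\HH^n_0$ and $t_+=\max(t,0)$. Multiply the inequality of Proposition \ref{count} by $2(K-r)$ and integrate over $0\leq r\leq K$. This gives
\[
K^2D\geq K^2\dim F^KA+2\int\chi\,d\rho,\qquad
\chi(\tau)=\int_{[\tau-1-\theta,\,\tau-1]\cap[0,\infty)}(K-r)_+\,dr .
\]
The function $\chi$ vanishes for $\tau\leq1$, and $\rho$ is symmetric. Hence $2\int\chi\,d\rho=\int\chi(|\tau|)\,d\rho(\tau)$.

We compare $\chi(|\tau|)$ with $\theta(K-|\tau|)_+$. For $|\tau|\geq2$ they differ by at most $2$. For $|\tau|<2$ both lie in $[0,K]$. Therefore
\begin{equation}\label{averaged}
K^2D\geq K^2\dim F^KA+\theta\int(K-|\tau|)_+\,d\rho-2|\rho|(\RR)-K|\rho|\bigl((-2,2)\bigr),
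\end{equation}
where $|\rho|$ is the total variation measure. We estimate the four terms in turn.

There are $O(K^3)$ monomials of weight less than $K$, so $\dim F^KA\geq n-O(\Delta)$.

The number $(K-|t'-t''|)_+$ is the length of the set of $t$ such that $(t-K,t]$ contains both $t'$ and $t''$. So, by \eqref{derivative},
\[
\int(K-|\tau|)_+\,d\rho=\int\sigma\bigl((t-K,t]\bigr)^2dt=K^2\int g'^2 .
\]

By the second expression in \eqref{sigma}, $|\rho|(\RR)\leq(2|U|)^2\leq16S^4$, which is $O(K^2\Delta)$.

Finally, $|\rho|((-2,2))$ is at most the number of ordered pairs, among the origins and ends of the strings, at distance less than $2$. An open interval of length $4$ contains at most $4S$ origins, so $O(S^3)$ of these pairs involve an origin. By Proposition \ref{tilt}, $O(S^{26/7})$ of them consist of two ends. Hence $|\rho|((-2,2))=O(S^{26/7})=O(K\Delta)$.

Dividing \eqref{averaged} by $K^2$ gives the result.
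\end{proof}

\subsection{Proof of Theorem \ref{main}}

Since $N\leq n$, the hypothesis $N'\geq0$ forces $n\geq C^{21}$. So we may assume that $n$ is large. Note that $s\leq s_0\leq S$ and $N=s^3/6+O(S^2)$. Put $a=\theta s=s+O(S^{6/7})$.

A monomial of weight less than $a$ has degree less than $s$, so it belongs to $B_\theta$. Hence, for $t<a$,
\[
H(t)=\sum_{0\leq c\leq t/\theta}\bigl(\lfloor t-\theta c\rfloor+1\bigr)=\frac{t_+^2}{2\theta}+O(S).
\]
By \eqref{derivative}, for almost all $t\in[0,a]$,
\[
g'(t)=t/\theta+O(K)+O(S/K)=t+O(S^{6/7}).
\]
Thus $g(t)=t^2/2+O(S^{13/7})$ on $[0,a]$, and
\begin{equation}\label{head}
\int_0^ag'^2=2N+O(\Delta),\qquad\int_0^ag=N+O(\Delta),\qquad g(a)^{3/2}=\frac{3N}{\sqrt2}+O(\Delta).
\end{equation}

Beyond $a$ we use only that $g$ is nonnegative and eventually zero. By the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
g(a)^{3/2}=-\frac32\int_a^\infty g^{1/2}g'\leq\frac32\Bigl(\int_a^\infty g\Bigr)^{1/2}\Bigl(\int_a^\infty g'^2\Bigr)^{1/2}.
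\end{equation}

Let $N_1=N-C_1\Delta$, where the absolute constant $C_1$ dominates the errors in \eqref{head}. If $C$ is large enough, then $N_1\geq0$. Since $\int g=n$, we have $\int_a^\infty g\leq n-N_1$. So \eqref{head} and \eqref{tail} give
\[
\int g'^2\geq2N_1+\frac{2N_1^2}{n-N_1}=q(N_1),\qquad\text{where }\ q(y)=\frac{2ny}{n-y}.
\]

On $[0,n)$ the function $q$ is convex, with $q(0)=0$ and $q'\geq2$. In particular $\theta q(N_1)\geq q(\theta N_1)$. Proposition \ref{energy} now gives, for an absolute constant $C_2$,
\[
\dim_{[I]}\HH^n_0\geq n+q(\theta N_1)-C_2\Delta .
\]
We have $\theta N_1\geq N_1-nS^{-1/7}\geq N-(C_1+1)\Delta$. If $C$ is large enough, then $\theta N_1\geq N'+C_2\Delta/2$. Since $q'\geq2$, we conclude that
\[
\dim_{[I]}\HH^n_0\geq n+q(N')=n\,\frac{n+N'}{n-N'}.
\]
This proves Theorem \ref{main}. \hfill$\square$

\section{Limit shapes of Hilbert functions}

Proposition \ref{energy} involves an auxiliary weight. In the limit, it can be restated in terms of the ordinary Hilbert function $h(i)=\dim\m^iA/\m^{i+1}A$.

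For a measure $\mu$ on $\RR$, put $\mathcal E(\mu)=\int\varphi'^2$ if $\mu=\varphi\,dt$ with $\varphi$ locally absolutely continuous and $\varphi'\in L^2(\RR)$. Otherwise put $\mathcal E(\mu)=\infty$.

\begin{thm}\label{profile}
Let $I_j$ be $\m$-primary ideals with colengths $n_j$ and Hilbert functions $h_j$. Let $L_j\to\infty$ be such that $n_j/L_j^3\to\nu\in(0,\infty)$. Assume that the measures
\[
\mu_j=L_j^{-3}\sum_ih_j(i)\,\delta_{i/L_j}
\]
converge to $\mu$ on continuous functions with compact support. Then
\[
\liminf_j\ L_j^{-3}\dim_{[I_j]}\HH_0^{n_j}\ \geq\ \nu+\mathcal E(\mu).
\]
\end{thm}

\begin{proof}
Passing to a subsequence, we may assume that the lower limit is a finite limit $\Lambda$. Let $g_j$ be the function $g$ attached to $I_j$, and put $G_j(t)=L_j^{-2}g_j(L_jt)$. By Proposition \ref{energy},
\[
\limsup_j\int G_j'^2\leq\Lambda-\nu .
\]

We check that $G_j\,dt\to\mu$. On an admissible staircase, the $\theta$-weight and the degree of a monomial differ by at most $(1-\theta)S\leq S^{6/7}$. Apply Lemma \ref{extremal} to $B_1$ with the weight $\theta$, and to $B_\theta$ with the weight $1$. It follows that the $i$-th largest $\theta$-weight in $B_\theta$ and the $i$-th largest degree in $B_1$ differ by at most $S^{6/7}$.

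The degrees in $B_1$ are distributed according to $h$. The measure $g\,dt$ is obtained from the weights of $B_\theta$ by spreading each unit mass over a distance at most $K+1$. So $G_j\,dt$ is obtained from $\mu_j$ by moving mass over distances which tend to $0$. The total masses are bounded, so $G_j\,dt\to\mu$.

For a smooth function $\zeta$ with compact support, we now have
\[
\Bigl|\int\zeta'\,d\mu\Bigr|=\lim_j\Bigl|\int\zeta\,G_j'\Bigr|\leq(\Lambda-\nu)^{1/2}\,\|\zeta\|_{L^2}.
\]
Thus the distributional derivative of $\mu$ lies in $L^2$, and $\mathcal E(\mu)\leq\Lambda-\nu$.
\end{proof}

\begin{coro}\label{loewy}
Let $s$ be large, and let $I$ be an ideal of colength $n$ with $\m^\ell\subset I\subset\m^s$. If $\ell\leq5s/3$, then $\dim_{[I]}\HH^n_0>3n$. If $\ell\leq9s/4$, then $\dim_{[I]}\HH^n_0>2n$.
\end{coro}

\begin{proof}
Let $(\kappa,\lambda)=(2,\frac23)$ in the first case and $(\kappa,\lambda)=(1,\frac54)$ in the second. Suppose there are counterexamples $I_j$ with $s_j\to\infty$, and take $L_j=s_j$. The measures $\mu_j$ are supported in $[0,1+\lambda]$ and have bounded masses. A subsequence therefore converges to a measure $\mu$, whose mass is $\nu=\lim n_j/s_j^3$.

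By Theorem \ref{profile}, $\mu=\varphi\,dt$ with $\varphi$ continuous and $\int(\varphi'^2-\kappa\varphi)\leq0$. Moreover $\varphi(t)=t^2/2$ on $[0,1]$, and $\varphi(1+\lambda)=0$. With these boundary values, the convex functional $\int_1^{1+\lambda}(\varphi'^2-\kappa\varphi)$ is smallest for
\[
\varphi(1+\tau)=\frac12\Bigl(1-\frac\tau\lambda\Bigr)+\frac\kappa4\,\tau(\lambda-\tau).
\]
Hence
\[
\int(\varphi'^2-\kappa\varphi)\geq\frac13-\frac\kappa6+\frac1{4\lambda}-\frac{\kappa\lambda}4-\frac{\kappa^2\lambda^3}{48}.
\]
The right side equals $11/648$ in the first case and $69/5120$ in the second. This is a contradiction.
\end{proof}

\section{Compressed algebras and sharpness of the bound}\label{sec:sharp}

In this last section $k$ has characteristic zero, an integer $t\geq1$ is fixed, and implied constants may depend on $t$.

By \cite{Ia84}, for large $j$, the algebra $A=R/I$ apolar to $t$ general ternary forms of degree $j$ has Hilbert function
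\[
h(i)=\min\Bigl\{\binom{i+2}2,\ t\binom{j-i+2}2\Bigr\},\qquad0\leq i\leq j,
\]
and its socle has dimension $t$ and lies in degree $j$. Let $n$ be the length of $A$, let $s$ be the least degree of an element of $I$, and let $N=\binom{s+2}3$.

\begin{prop}\label{sharp}
As $j\to\infty$, we have $n/N\to1+1/\sqrt t$, and the tangent space $T$ to $\HH^n$ at $[I]$ satisfies
\[
\dim T\leq n\,\frac{n+N}{n-N}+O(n^{2/3}).
\]
Consequently $\dim_{[I]}\HH^n_0\sim n(n+N)/(n-N)$.
\end{prop}

\begin{proof}
Put $u=1/\sqrt t$ and $V=(1+u)(2+u)N/u$. From the formula for $h$ we get $j=(1+u)s+O(1)$ and, with the notation of Remark \ref{classical},
\[
n=(1+u)N+O(s^2),\qquad\sum_id_id_{i+1}=2N+2N/u+O(s^2).
\]
So both $n+\sum d_id_{i+1}$ and $n(n+N)/(n-N)$ are equal to $V+O(s^2)$.

The space $T=\Hom_R(I,A)$ is graded. The module $A$ embeds in a sum of $t$ copies of the graded injective hull of $k$, with socles in degree $j$. Hence $\dim T_i\leq t\dim I_{j-i}$. In particular $T_{-1}$ and $T_{-2}$ have dimension $O(s^2)$, and
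\[
\dim T_{\geq0}\leq t\Bigl(\binom{j+3}3-n\Bigr)=V+O(s^2).
\]

It remains to bound $T_{\leq-3}$. The groups $\Ext^\bullet_R(A,A)_i$ are the cohomology of the Koszul complex
\[
\End_k(A)_i\to\End_k(A)_{i+1}^3\to\End_k(A)_{i+2}^3\to\End_k(A)_{i+3}.
\]
The trace pairing makes the complexes of degrees $i$ and $-3-i$ dual to each other. Moreover $\Ext^0_R(A,A)=A$ and $\Ext^1_R(A,A)=T$. Summing the Euler characteristics over $i\geq0$, and using Remark \ref{classical}, we obtain
\[
n-\dim T_{\geq0}+\dim T_{\leq-3}=-\sum_id_id_{i+1}.
\]
Hence $\dim T_{\leq-3}=O(s^2)$, and $\dim T\leq V+O(s^2)$. The last assertion follows by comparison with Theorem \ref{main}.
\end{proof}

\begin{rem}
When $N/n$ tends to $0$, the bound of Theorem \ref{main} is only $(1+o(1))n$. This is a limitation of Proposition \ref{count} itself: for the curvilinear ideal $(x^n,y,z)$ it gives at most $n$, whereas the true local dimension is $2(n-1)$. A complete answer to the two questions of the introduction will need an argument of another kind for such thin schemes.
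\end{rem}

\end{document}
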